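# Cyclic homology of quantized riemannian étale groupoids by descent from the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflaum, Posthuma and Tang compare the cyclic complex of a quantized riemannian étale groupoid with the de Rham complex of its inertia groupoid. We give an elementary proof of their theorem. Two recursions generate the comparison map from a twisted trace, and a Koszul complex shows that it is a quasi-isomorphism. The cyclic half of the original statement can fail when there are loops of infinite order. We prove the corrected statement for all groupoids and determine exactly when the original one holds.

## 1. Introduction

### 1.1 Setting

Put $\mathbb K=\mathbb C((\hbar))$. Manifolds are Hausdorff and paracompact. We write $\mathcal O$ and $\Omega^r$ for the sheaves of Laurent series in $\hbar$ whose coefficients are smooth functions and smooth $r$-forms.

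Let $G\rightrightarrows M$ be an étale Lie groupoid with source $\mathsf s$ and target $\mathsf t$. Suppose that $M$ has a $G$-invariant riemannian metric, symplectic form $\omega$, and differential star product $\star$ with unit $1$. The Fedosov product of [PPT] is an example. We scale $\hbar$ so that $[a,a']_\star=\hbar\{a,a'\}+O(\hbar^2)$.

The crossed product is $A=\Gamma_c(G,\mathcal O)$. We write a germ at $g$ as $ag$, with $a$ a germ at $\mathsf t(g)$, so that $(ag)(a'g')=(a\star g(a'))\,gg'$. As in [PPT], the Hochschild chains are $C_k(A)=\Gamma_c(G^{k+1},\mathcal O)$. Formulas written on elementary tensors are understood as operations in the separate variables.

The nerve of the inertia groupoid $\Lambda G$ consists of the spaces
$$L_p=\{(g_0,\dots,g_p):\ \mathsf s(g_i)=\mathsf t(g_{i+1})\text{ for all } i\in\mathbb Z/(p+1)\},$$
called $B_p$ in [PPT]. The space of loops $L=L_0$ is locally the fixed set of an isometric symplectomorphism. It is therefore a symplectic manifold, of locally constant dimension $2m$ (this is $2d-2\ell$ in [PPT]).

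The product map $L_p\to L$ is étale, as are the faces, degeneracies and rotations. Push-forward makes $\Gamma_c(L_\bullet,\Omega^r)$ a cyclic vector space, with simplicial boundary $\partial$. Put
$$T_n=\bigoplus_{p+q=n}\Gamma_c(L_p,\Omega^{2m-q}),\qquad D=\partial+(-1)^pd .$$
By definition $H_n(T)=H_c^{2m-n}(\Lambda G,\mathbb K)$.

A bar denotes the quotient by degenerate chains. The complex $\bar T$ carries the Connes operator $B$ of $L_\bullet$. Since $M$ is open and closed in $G$, the order of a loop is locally constant. Hence $T=T^{\rm fin}\oplus T^\infty$, according as this order is finite or infinite.

An *S-morphism* of mixed complexes is a series $f=\sum_{j\ge0}f^{(j)}$, with $f^{(j)}$ of degree $2j$, that intertwines the operators $b+B$. We call it an *S-quasi-isomorphism* if $f^{(0)}$ is a quasi-isomorphism. It then induces isomorphisms on Hochschild and cyclic homology [Lo, §2.5].

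### 1.2 The theorem

The main theorem of [PPT], Theorem 2.4 there, asserts that there is a natural S-quasi-isomorphism
$$(C(A),b,B)\longrightarrow (T,D,0).\tag{$*$}$$

This cannot hold for every $G$, because it implies $HC_1(A)\cong HH_1(A)$. For $G=\mathbb Z$ acting on a point, $A=\mathbb K[z^{\pm1}]$. Then $HH_1=A\,dz$ is infinite-dimensional, while $HC_1=A\,dz/dA$ has dimension one. Section 8 gives an effective counterexample on $S^2$. The cause is that the last step of the proof in [PPT] drops the Connes operator of $L_\bullet$.

**Theorem.** *Let $G$ be as in §1.1.*

**(a)** *There is a natural S-quasi-isomorphism $\Psi:(C(A),b,B)\to(\bar T,D,B)$. Its leading term is induced by a natural quasi-isomorphism $C(A)\to T$.*

**(b)** *There is a natural quasi-isomorphism of mixed complexes $P:(\bar T^{\rm fin},D,B)\to(T^{\rm fin},D,0)$. Consequently*
$$HH_n(A)\cong H_c^{2m-n}(\Lambda G,\mathbb K),\qquad HC_n(A)\cong\bigoplus_{k\ge0}H_{n-2k}(T^{\rm fin})\ \oplus\ HC_n(\bar T^\infty).$$
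*If every loop has finite order, then $P\Psi$ is a natural S-quasi-isomorphism $(*)$, and*
$$HC_n(A)\cong\bigoplus_{k\ge0}H_c^{2m+2k-n}(\Lambda G,\mathbb K).$$

**(c)** *In general, an S-quasi-isomorphism $(*)$ exists if and only if $H_\bullet(\bar T^\infty)\to HC_\bullet(\bar T^\infty)$ is injective.*

Here *natural* means that the maps depend on no choices. They commute, on chains, with isomorphisms and open embeddings of groupoids that preserve the metric, $\omega$ and $\star$. We do not claim that our map equals that of [PPT] on chains. The applications in [PPT] concern proper groupoids and a free action, so all their loops have finite order.

### 1.3 Previous work and what is new

Nest and Tsygan [NT] treated manifolds. Dolgushev and Etingof [DE] computed the Hochschild theory for finite groups acting on affine varieties, and [NPPT] treated proper étale groupoids. Without quantization, the distinction between finite and infinite order is due to Burghelea [Bu] for groups, and to Brylinski–Nistor [BN] and Crainic [Cr] for groupoids.

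Later, Gorokhovsky, de Kleijn and Nest [GKN] used Gelfand–Fuks cohomology for discrete groups with no invariant metric, for cocycles supported at the identity. Li and Yang [LY] constructed twisted traces on orbifolds by topological quantum mechanics. I know of no treatment other than [PPT] in the present generality.

The proof in [PPT] rests on:

- the Feigin–Felder–Shoikhet cocycle [FFS], with its twisted cyclic extension and the associated densities [PPT2];
- an equivariant normal form along the loop manifold, and a Fedosov resolution there;
- a comparison of twisted Poisson complexes, following [NPPT];
- the reduction to loops of [BN, Cr];
- the cyclic Eilenberg–Zilber theorem [GJ, KR].

We prove the reduction to loops directly and need none of the other four. The new point is that the whole S-morphism is generated from the twisted trace by the recursions (5) and (7). The trace itself is fixed by evaluating the first recursion on the chain $1$, so no charts have to be compared.

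### 1.4 Standard facts used

**(F1) Darboux's theorem at a fixed point.** Let a germ of isometry fix $x\in M$ and preserve $\omega$ and $\star$. There are coordinates at $x$ in which the germ is linear and orthogonal and $\omega$ is constant. On a small ball, an invariant series $1+\hbar S_1+\cdots$ of differential operators takes $\star$ to the Moyal product.

The coordinates come from the exponential map and Moser's argument with the radial homotopy, which commutes with linear maps. The last assertion is the usual order-by-order local uniqueness of star products, with each choice averaged over the compact closure of the group generated by the germ. It is also a special case of [BBG]: given an invariant connection, invariant star products are classified by sequences in the second cohomology of invariant forms. That cohomology vanishes on the ball.

**(F2) Koszul and bar resolutions.** Let $U\subset\mathbb R^n$ be open and convex, and let $V$ be the space of linear functions. Antisymmetrization from the Koszul resolution $C^\infty(U^2)\otimes\Lambda^\bullet V$ of $C^\infty(U)$ to the bar resolution $C^\infty(U^{\bullet+2})$ is a $C^\infty(U^2)$-linear homotopy equivalence. Indeed, both are topologically free resolutions with continuous linear contractions; see [Co, Part II].

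**(F3) Simplicial algebra** [We, Ch. 8]. Degenerate chains form an acyclic subcomplex, which is the kernel of a universal polynomial in the faces and degeneracies. The Alexander–Whitney map from the diagonal of a bisimplicial vector space to its total complex is a quasi-isomorphism.

**(F4) Soft sheaves** [KS, Ch. II–III]. For a c-soft sheaf, restriction of compactly supported sections to a closed subset is onto. Manifolds have finite c-soft dimension, so $\Gamma_c$ preserves quasi-isomorphisms between complexes of c-soft sheaves, bounded or not.

## 2. Restriction to loops

Let $E_k=\Gamma_c(L_k,\mathcal O_{G^{k+1}}|_{L_k})$ be the space of germs of chains along $L_k$. It is a cyclic vector space. Its degeneracies insert the characteristic function $1$ of $M\subset G$.

**Lemma 1.** *Restriction $\rho:C(A)\to E$ is a quasi-isomorphism.*

*Proof.* The map is onto, and its kernel consists of the chains whose support misses $L_k$. Let $z$ be a cycle in the kernel. Fix a distance function on $M$. By compactness there is $\epsilon>0$ such that
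$$\max_i\operatorname{dist}(\mathsf s(g_i),\mathsf t(g_{i+1}))\ge\epsilon\quad\text{on }\operatorname{supp}z.$$
Choose a locally finite partition of unity $\varphi_\alpha$ and functions $\chi_\alpha\in C_c^\infty(M)$, equal to $1$ near $\operatorname{supp}\varphi_\alpha$, whose supports have diameter less than $\epsilon$. Then $\sum\varphi_\alpha\star\chi_\alpha=1$.

We use the homotopy from the proof of Morita invariance [Lo, §1.2]:
$$H_i(a_0\otimes\cdots\otimes a_k)=\sum a_0\varphi_{\alpha_0}\otimes\chi_{\alpha_0}a_1\varphi_{\alpha_1}\otimes\cdots\otimes\chi_{\alpha_{i-1}}a_i\varphi_{\alpha_i}\otimes\chi_{\alpha_i}\otimes a_{i+1}\otimes\cdots\otimes a_k .$$
This is a presimplicial homotopy. Thus $H=\sum(-1)^iH_i$ satisfies $bH+Hb=1-\Pi$, where
$$\Pi(a_0\otimes\cdots\otimes a_k)=\sum\chi_{\alpha_k}a_0\varphi_{\alpha_0}\otimes\cdots\otimes\chi_{\alpha_{k-1}}a_k\varphi_{\alpha_k}.$$
The choice of $\epsilon$ gives $\Pi z=0$, so $z=bHz$. A point of $\operatorname{supp}Hz$ is a point of $\operatorname{supp}z$ with a unit arrow inserted, so it is not in $L_{k+1}$. Hence $Hz\in\ker\rho$, and the kernel is acyclic. ∎

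If $A$ has no unit, $B$ is defined as usual after adjoining the chains $1\otimes a_1\otimes\cdots\otimes a_k$, $k\ge1$. This does not change Hochschild homology, since $A$ has local units. These chains also have compactly supported restrictions to $L_k$. In all cases, $\rho$ gives a quasi-isomorphism of mixed complexes with target $(\bar E,b,B)$.

## 3. Homogeneous coordinates

Let $\mathcal C_q$ be the inverse image of $\mathcal O_{M^{q+1}}$ under the immersion $L\to M^{q+1}$ that sends a loop at $x$ to $(x,\dots,x)$. This sheaf is c-soft.

For a loop $\gamma$ at $x$, let $Y_p$ be the $\mathbb K$-vector space with basis the tuples $h=(h_0,\dots,h_p)$ of arrows with target $x$. Let $\theta$ denote the action of $\gamma^{-1}$, both on such arrows and on germs at $x$.

On $Y$, the face $d_i$ deletes $h_i$ and the degeneracy $s_i$ repeats it. On $\mathcal C_k$, the face $d_i$ multiplies $c_i\star c_{i+1}$ for $i<k$, the last face is $d_k=d_0t$, and $s_i$ inserts $1$ after $c_i$. The rotations are
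$$t(h_0,\dots,h_k)=(\theta h_k,h_0,\dots,h_{k-1}),\qquad t(c_0\otimes\cdots\otimes c_k)=\theta c_k\otimes c_0\otimes\cdots\otimes c_{k-1}.$$

On $Y$, on $\mathcal C$, and on their degreewise tensor product, these operators satisfy the cyclic identities, except that $t^{k+1}=\theta$. Put $b=\sum(-1)^id_i$ and $B=ts_k\sum_{i=0}^k(-1)^{ki}t^i$. Both preserve degenerate chains. On normalized chains, the usual computation [GJ] gives
$$(b+B)^2=1-\theta.\tag{1}$$
On $Y$ we write $\partial$ for $b$.

The groupoid $G$ acts on $L$ by conjugation. Let $\mathcal F$ be an equivariant sheaf on $L$, and pull it back to $L_p$ by the product map. For $f\in\mathcal F_\gamma$, put $h_{-1}=\theta h_p$ and let $[h;f]$ be the germ $h_{-1}^{-1}(f)$ at the point
$$(h_{-1}^{-1}h_0,\ h_0^{-1}h_1,\ \dots,\ h_{p-1}^{-1}h_p)\in L_p .$$
Every germ has this form, uniquely up to $(\gamma,h,f)\mapsto(g\gamma g^{-1},gh,gf)$. We need two cases.

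- For $\mathcal F=\Omega^r$, the cyclic operators of $\Gamma_c(L_\bullet,\Omega^r)$ act on $h$ alone, and $\theta$ acts trivially on $\Omega^r$.
- For $\mathcal F=\mathcal C_k$ and $p=k$, identify $[h;c]$ with $h_{-1}^{-1}c_0h_0\otimes\cdots\otimes h_{k-1}^{-1}c_kh_k$. This gives $E_k=\Gamma_c(L_k,\mathcal C_k)$, and the cyclic operators act on $h$ and $c$ simultaneously.

**From germs to sections.** Consider a rule
$$[h_0,\dots,h_k;f]\longmapsto[\theta^{n_0}h_{i_0},\dots,\theta^{n_p}h_{i_p};\phi(f)],\tag{2}$$
with fixed integers $n_j,i_j$ and an equivariant sheaf map $\phi$. It is a sheaf map over an étale map $L_k\to L_p$, so it acts on compactly supported sections by summation over fibres. Identities between finite linear combinations of such rules can be checked on germs. By (F3), so can identities modulo degenerate chains.

## 4. A Poincaré lemma with a natural homotopy

A *local cochain* is a sheaf map $\phi:\mathcal C_q\to\Omega^r$, over an open subset of $L$, given by a Laurent series of differential operators followed by restriction to $L$. Local cochains are stable under $d$ and under precomposition with faces, degeneracies and rotations. For $r=2m$, we write $\int\phi$ for the functional $c\mapsto\int_L\phi(c)$ on compactly supported sections.

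The next lemma is a form of the algebraic Poincaré lemma of the calculus of variations; compare [BBH].

**Lemma 2.** *The metric determines a linear operator $J$ on the sheaf of local cochains, lowering $r$ by one, such that $\phi=dJ\phi$ in each of these cases:*

- *$r<2m$ and $d\phi=0$;*
- *$r=2m$ and $\int\phi=0$.*

*The operator $J$ is $G$-equivariant and commutes with precomposition by $\theta$ and by the degeneracies.*

*Proof.* If $m=0$, take $J=0$. Otherwise work with each power of $\hbar$ separately. Let $\gamma$ be a loop at $x$, and let $e_1,\dots,e_{2m}$ be an orthonormal basis of $T_\gamma L\subset T_xM$. Define
$$u_i(z_0,\dots,z_q)=\langle\exp_x^{-1}z_0,e_i\rangle,\qquad(\kappa\phi)(c)|_\gamma=\sum_i\iota_{e_i}\phi(u_ic)|_\gamma ,$$
where $u_ic$ is the pointwise product. This is independent of the basis and smooth in $\gamma$. Since $u_i$ vanishes at $(x,\dots,x)$, the operator $\kappa$ lowers the differential order by one.

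Principal symbols at $\gamma$ lie in $\Lambda^rT_\gamma^*L\otimes\operatorname{Sym}(T_xM^{\oplus(q+1)})$. As polynomial generators, take the diagonal images $\xi_i$ of the $e_i$ together with a basis of $\bigcap_i\ker du_i$. On symbols, $d$ acts as $\sum\xi_i\,e^i\wedge$ and $\kappa$ acts as $\sum\iota_{e_i}\partial/\partial\xi_i$. Hence $\Delta=d\kappa+\kappa d$ preserves the order filtration and acts on symbols as
$$2m-r+\sum_i\xi_i\,\partial/\partial\xi_i .$$
For $r<2m$ this is invertible, so $\Delta$ is invertible by induction on the order.

Put $J=\Delta^{-1}\kappa$. Since $\Delta$ commutes with $d$, we have $dJ+Jd=1$ in degrees $r<2m$. This proves the first case and gives $dJd=d$.

For $r=2m$, take coordinates $(x,y)$ on $M^{q+1}$ in which $L$ is locally $\{y=0\}$. Integration by parts gives a local cochain $\chi$ with
$$\phi(c)=\sum_\beta f_\beta\,(\partial_y^\beta c)|_{y=0}\;dx_1\cdots dx_{2m}+d\chi(c).\tag{3}$$
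If $\int\phi=0$, testing on $c=f(x)y^\beta$ shows that every $f_\beta$ vanishes. Then $\phi=d\chi=dJ\phi$.

Finally, $\kappa$ is built from the metric alone, and multiplication by $u_i$ commutes with $\theta$ and the degeneracies. So $\kappa$ has the stated invariance properties, and therefore so do $\Delta$ and $J$. ∎

## 5. The local model

Apply (F1) at a loop. The equivalence of star products preserves $1$, the cyclic operators and the class of local cochains. So in this section we may take $\star$ to be the Moyal product and $\theta$ to be linear.

The space $V$ of linear functions is the Poisson-orthogonal sum of $V_1=\ker(1-\theta)$ and $V_2=\operatorname{im}(1-\theta)$. Choose a Darboux basis $x_1,\dots,x_{2m}$ of $V_1$, with $\{x_{2i-1},x_{2i}\}=1$, and a basis $y_j$ of $V_2$. Locally $L$ is a ball $F$ in $\{y=0\}$, with volume form $\mathrm{vol}=dx_1\cdots dx_{2m}$.

Put $\operatorname{ad}_va=a\star v-\theta v\star a$. For $v\in V$,
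$$\operatorname{ad}_va=(v-\theta v)\,a+\tfrac\hbar2\{a,v+\theta v\}.$$
Define a bilinear form on $V_2$ by
$$\sigma(v-\theta v,\,w-\theta w)=\tfrac12\{w-\theta w,\,v+\theta v\}=\tfrac12\big(\{w,\theta v\}+\{v,\theta w\}\big).$$
It is symmetric. So the operator $Q=\frac12\sum\sigma(y_i,y_j)\partial_{y_i}\partial_{y_j}$ satisfies $[Q,v-\theta v]=\frac12\{\cdot\,,v+\theta v\}$ for $v\in V_2$. Therefore
$$e^{-\hbar Q}\operatorname{ad}_ve^{\hbar Q}=\begin{cases}\hbar X_v,\ \text{ where }X_v=\{\cdot\,,v\},&v\in V_1,\\ \text{multiplication by }v-\theta v,&v\in V_2.\end{cases}\tag{4}$$

Let $\mathcal K=\mathcal C_0\otimes\Lambda^\bullet V$ be the Koszul complex of the commuting operators $\operatorname{ad}_v$. Its use for twisted homology is familiar from the Weyl algebra [AFLS]. Let $\mathcal K_F=\mathcal O_F\otimes\Lambda^\bullet V_1$ be the subcomplex involving only the variables $x$. By Cartan's formula,
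$$f\otimes v_1\wedge\cdots\wedge v_q\longmapsto\hbar^qf\,\iota_{X_{v_1}}\cdots\iota_{X_{v_q}}\mathrm{vol}$$
identifies $\mathcal K_F$ with $(\Omega^{2m-\bullet}_F,d)$. Define
$$\varepsilon:\mathcal K\to\bar{\mathcal C},\qquad a\otimes v_1\wedge\cdots\wedge v_q\longmapsto\sum_{\nu\in S_q}\operatorname{sgn}(\nu)\,a\otimes v_{\nu(1)}\otimes\cdots\otimes v_{\nu(q)} .$$
This is a chain map. The two outer faces give the Koszul differential. The inner faces give commutators of linear functions, which are constants and so yield degenerate chains.

**Lemma 3.** *The map $\varepsilon:\Omega_F^{2m-\bullet}\cong\mathcal K_F\to\bar{\mathcal C}$ is a quasi-isomorphism of complexes of sheaves.*

*Proof.* By (4), $e^{-\hbar Q}$ identifies $\mathcal K$, up to a change of basis, with the Koszul complex of the operators $\partial/\partial x_i$ and $y_j$. It fixes $\mathcal K_F$ pointwise. By Hadamard's lemma, the Koszul complex of the $y_j$ resolves $\mathcal O_F$. Hence $\mathcal K_F\subset\mathcal K$ is a quasi-isomorphism.

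Next consider $\varepsilon$ on a convex $\theta$-invariant neighbourhood $U$ of a point of $F$, with coefficients in power series in $\hbar$. Modulo $\hbar$, it is the homotopy equivalence (F2) with the two outer variables restricted to the graph of the linear map, followed by normalization. So its cone is acyclic modulo $\hbar$. Solving order by order shows that the cone is acyclic. Now invert $\hbar$ and shrink $U$. ∎

Up to a constant, the trace in the next lemma is Fedosov's twisted trace [Fe].

**Lemma 4.** *The local cochain $\tau_0(a)=(e^{-\hbar Q}a)|_F\,\mathrm{vol}$ satisfies $\int\tau_0b=0$. If a local cochain $\tau:\mathcal C_0\to\Omega^{2m}$ on a connected open subset of $F$ satisfies $\int\tau b=0$, then $\int\tau$ is a constant multiple of $\int\tau_0$.*

*Proof.* By (4), $\int\tau_0(\operatorname{ad}_va)=0$ for linear $v$ and compactly supported $a$. The identity
$$\operatorname{ad}_{v\star w}a=\operatorname{ad}_w(a\star v)+\operatorname{ad}_v(\theta w\star a)$$
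extends this to polynomial $v$. Now $b(a\otimes v)=\operatorname{ad}_va$, each $\hbar$-coefficient of $\int\tau_0b$ is a distribution, and polynomials are dense in $C^\infty$. So $\int\tau_0b=0$.

Conversely, by (4) the functional $\int\tau e^{\hbar Q}$ kills all $y_ja$ and all $\partial a/\partial x_i$. Write $\tau e^{\hbar Q}$ in the form (3). The first property gives $f_\beta=0$ for $\beta\ne0$. The second shows that $f_0$ is constant. ∎

## 6. The first recursion: descent from the trace

**Proposition 5.** *There is a natural $G$-equivariant sheaf map $\psi=\sum_j\psi^{(j)}:\bar{\mathcal C}_\bullet\to\Omega_L^{2m-\bullet}$, with $\psi^{(j)}$ of degree $2j\geq 0$, such that*
$$d\psi=\psi(b+B),\qquad\psi\theta=\psi,$$
*and $\psi^{(0)}$ is a quasi-isomorphism.*

*Proof.* Call a local cochain $\tau:\mathcal C_0\to\Omega^{2m}$ a *trace density* if $\int\tau b=0$ and $dJ\tau=0$. By Lemma 2, a local cochain of top degree killed by $dJ$ is determined by its integrals. Since $b(1\otimes a)=a-\theta a$, every trace density therefore satisfies $\tau\theta=\tau$. By Lemma 4, the trace densities on a connected open subset of a chart are exactly the constant multiples of $\tau_*=\tau_0-dJ\tau_0$.

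*Step 1: descent.* Given a trace density $\tau$, define maps $\psi_n:\bigoplus_q\bar{\mathcal C}_q\to\Omega^{2m-n}$ by
$$\psi_0=\tau,\qquad\psi_{n+1}=J\big(\psi_n\circ(b+B)\big),\tag{5}$$
where $\tau$ is extended by zero to $q>0$. By Lemma 2, these maps vanish on degenerate chains and satisfy $\psi_n\theta=\psi_n$.

We claim that $d\psi_{n+1}=\psi_n(b+B)$. For $n=0$ this is the second case of Lemma 2. For $n>0$, induction and (1) give
$$d\psi_n(b+B)=\psi_{n-1}(b+B)^2=\psi_{n-1}(1-\theta)=0,$$
and the first case of Lemma 2 applies. In particular $\psi_{2m}(b+B)=0$.

The map $\psi_n$ is supported on chains of degrees $n,n-2,\dots$. So $\psi=\sum\psi_n$ has the required degrees and satisfies both identities. It depends linearly on $\tau$.

*Step 2: the quasi-isomorphism.* Take $\tau=\tau_*$ in a chart. Then $\psi^{(0)}\varepsilon$ is an endomorphism of the de Rham resolution of the constant sheaf $\mathbb K$ on the ball $F$. It acts on that sheaf by a scalar, and hence on $H_c^{2m}(F,\mathbb K)$ by the same scalar. It preserves integrals, because $\int\tau_*(f)=\int f\,\mathrm{vol}$ when $f$ depends only on $x$. So the scalar is $1$. By Lemma 3, $\psi^{(0)}$ is a quasi-isomorphism.

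*Step 3: normalization.* Still with $\tau=\tau_*$, we show that
$$\psi_{2m}(1)=\hbar^m .\tag{6}$$
The idea is that the unit of a Weyl algebra is cyclically homologous to a multiple of its fundamental cycle; compare [BNT].

Let $\pi=\sum_ix_{2i-1}\wedge x_{2i}$, and let $\iota_a$ be the contraction dual to $x_a$. Put
$$z_j=\varepsilon(1\otimes\pi^j),\qquad w_j=\varepsilon\Big(\sum_ax_a\otimes\iota_a\pi^j\Big).$$
The chain $w_j$ is antisymmetric in all its $2j$ entries, so $Bw_j=2j\,z_j$. The Koszul differential gives
$$bw_j=2\hbar\,\varepsilon\Big(1\otimes\sum_i\iota_{2i}\iota_{2i-1}\pi^j\Big)=2j(m-j+1)\hbar\,z_{j-1}.$$
Since $\psi_{2m}$ kills $(b+B)w_j$ for $1\le j\le m$, we obtain $\psi_{2m}(z_m)=m!(-\hbar)^m\psi_{2m}(1)$. On the other hand, $1\otimes\pi^m\in\mathcal K_F$ corresponds to the constant function $m!(-\hbar^2)^m$. By Step 2, this constant equals $\psi_{2m}(z_m)$. This proves (6).

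Thus on every small connected open set there is exactly one trace density with $\psi_{2m}(1)=1$, namely $\hbar^{-m}\tau_*$. This condition does not refer to a chart. So these densities glue to a natural $G$-invariant trace density on $L$. Apply Step 1 to it. The resulting $\psi^{(0)}$ is a quasi-isomorphism by Step 2. ∎

## 7. The second recursion: proof of (a)

We lift $\psi$ through the resolution $\bar Y\to\mathbb K$ by coning.

Fix $\gamma\in L$. For an arrow $h$ and $y\in\bar Y_p$, let $h*y$ be the result of prefixing $h$. Then $h*h*y=0$. Also
$$\partial(h*y)+h*\partial y=y$$
if $p>0$, or if $p=0$ and $y$ has augmentation zero.

Let $Z_k=Y_k\otimes\mathcal C_{k,\gamma}$, with the operator $\delta=b+B$. On $\prod_p\bar Y_p\otimes\Omega^\bullet_\gamma$ put $\delta'=\partial+(-1)^pd+B$. By (1), both operators square to $1-\theta$ on normalized chains.

For a generator $z=(h_0,\dots,h_k)\otimes c$, define $\Phi_p(z)\in\bar Y_p\otimes\Omega^\bullet_\gamma$ by $\Phi_{-1}=0$ and
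$$\Phi_0(z)=(h_0)\otimes\psi(c),\qquad\Phi_{p+1}(z)=h_0*\big(\Phi_p(\delta z)-B\Phi_{p-1}(z)\big).\tag{7}$$
By induction, each $\Phi_p$ kills degenerate chains, commutes with $\theta$, and has components only in even nonnegative degrees. Moreover $h_0*\Phi_p(z)=0$.

**The map $\Phi=\sum_p\Phi_p$ intertwines $\delta$ and $\delta'$.** Let $R=\delta'\Phi-\Phi\delta$. Its components are
$$R_p=\partial\Phi_{p+1}+(-1)^pd\Phi_p+B\Phi_{p-1}-\Phi_p\delta .$$
Since $h_0*\partial\Phi_{p+1}(z)=\Phi_{p+1}(z)$, formula (7) gives $h_0*R_p(z)=0$. Since $\Phi$ commutes with $\theta$, we have $\delta'R+R\delta=0$.

The augmentation of $R_0(z)$ is $d\psi(c)-\psi(b+B)c=0$. If $p>0$ and $R_0,\dots,R_{p-1}$ vanish, then $\delta'R+R\delta=0$ gives $\partial R_p=0$. In either case
$$R_p(z)=\partial\big(h_0*R_p(z)\big)=0.$$
So $R=0$ by induction.

On chains of a given degree, each $\Phi_p$ is a finite linear combination of rules (2), independent of $\gamma$. Therefore $\Phi$ defines an S-morphism $(\bar E,b,B)\to(\bar T,D,B)$.

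**Its leading term is a quasi-isomorphism.** The degree-zero part of (7) reads $\Phi^{(0)}_{p+1}(z)=h_0*\Phi_p^{(0)}(bz)$. Every face except $d_0z$ still begins with $h_0$, and so contributes nothing. Hence
$$\Phi^{(0)}[h_0,\dots,h_k;c]=\sum_{p=0}^k\big[h_0,\dots,h_p;\ \psi^{(0)}(c_0\star\cdots\star c_p\otimes c_{p+1}\otimes\cdots\otimes c_k)\big].$$

This formula also defines a map $E\to T$ of unnormalized complexes. It is the Alexander–Whitney map of the bisimplicial vector space $\Gamma_c(L_p,\mathcal C_q)$, followed by $\psi^{(0)}$. The first map is a quasi-isomorphism by (F3). The second is one for each fixed $p$, by Proposition 5 and (F4). It is then one on total complexes, because the double complexes lie in the first quadrant.

By Lemma 1, $\Psi=\Phi\rho$ is an S-quasi-isomorphism. It is natural because $\rho$, $\psi$ and formula (7) are. This proves (a). ∎

## 8. The Connes operator of the loop space

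**Proof of (b).** Work over the open and closed invariant set of loops of order $n$. Define $P:Y_p\to Y_p$ by averaging and antisymmetrizing:
$$P(h_0,\dots,h_p)=\frac1{(p+1)!\,n^{p+1}}\sum_{\nu\in S_{p+1}}\ \sum_{i_0,\dots,i_p\in\mathbb Z/n}\operatorname{sgn}(\nu)\,(\theta^{i_0}h_{\nu(0)},\dots,\theta^{i_p}h_{\nu(p)}).$$
Both operations commute with $\partial$ and preserve the augmentation.

The map $P$ kills every tuple with two entries in the same $\theta$-orbit. So it kills degenerate tuples. It also kills the image of $B$, whose terms have the form $(\theta h,\dots,h)$. By Section 3, it defines a morphism of mixed complexes $(\bar T^{\rm fin},D,B)\to(T^{\rm fin},D,0)$.

On unnormalized tuples $y=(h_0,\dots,h_p)$, define recursively
$$H(y)=h_0*(y-Py-H\partial y).$$
By induction, the expression in parentheses is a cycle of the augmented complex, so $\partial H+H\partial=1-P$. In each degree, $H$ is a finite combination of rules (2) acting on $h$ alone. Hence $DH+HD=1-P$ on $T^{\rm fin}$. Since $T^{\rm fin}\to\bar T^{\rm fin}$ is a quasi-isomorphism, so is $P:\bar T^{\rm fin}\to T^{\rm fin}$. ∎

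**Proof of (c).** For a mixed complex $C$, let $I:C\to\operatorname{Tot}\mathcal BC$ be the inclusion into its cyclic total complex. If $B=0$, then $I$ is injective on homology. This property is invariant under S-quasi-isomorphisms and passes to direct summands. So, by (a), the existence of $(*)$ implies it for $\bar T^\infty$.

Conversely, suppose that it holds for $\bar T^\infty$. Since $\mathbb K$ is a field, we can choose a chain map $f:\operatorname{Tot}\mathcal B\bar T^\infty\to T^\infty$ such that $fI$ is a quasi-isomorphism. The components of $f$ form an S-quasi-isomorphism $(\bar T^\infty,D,B)\to(T^\infty,D,0)$. Then $(P\oplus f)\Psi$ is of the form $(*)$. Unlike $P$ and $\Psi$, the map $f$ involves a choice. ∎

**An effective counterexample to $(*)$.** Let $\mathbb Z$ act on the round sphere $S^2$ by an irrational rotation. The loops of finite order are the units. So $H_\bullet(T^{\rm fin})$ is computed from the homology of $\mathbb Z$ with coefficients in $H^\bullet(S^2,\mathbb K)$, and it is finite-dimensional.

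The other loops lie over the two poles. Thus $T^\infty$ consists of two copies of the part of $C(\mathbb K[z^{\pm1}])$ of nonzero total degree in $z$. That part has infinite-dimensional $HH_1$, and $HC_1=0$. By the Theorem, $HH_1(A)$ is infinite-dimensional and $HC_1(A)$ is finite-dimensional. So no S-quasi-isomorphism $(*)$ exists for this groupoid.
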